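\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Specialthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}^1}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Halg}{\mathrm{H}_{\mathrm{alg}}}
\newcommand{\HKh}{\mathrm{H}_{\mathrm{Kh}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Tangle invariants via uniqueness of extensions]
{The Cautis--Kamnitzer tangle invariant via uniqueness of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

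\begin{abstract}
We give a short proof that the Fourier--Mukai functors of Cautis and Kamnitzer
are tangle invariants. The relations involving crossings are all deduced from
one lemma on the uniqueness of a non-split extension, with no use of spherical
functors. We also identify the resulting link homology with Khovanov homology
without using movie moves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The tangle invariant}
In \cite{CK}, Cautis and Kamnitzer lift the $\mathfrak{sl}_2$
Reshetikhin--Turaev invariant to the derived categories $D(Y_n)$ of
$\C^\times$-equivariant coherent sheaves on certain towers $Y_n$ of $\p$
bundles. They write down a Fourier--Mukai kernel for each cap, cup and crossing.
A diagram of an oriented $(n,m)$ tangle $T$ then gives a functor
$\Psi(T):D(Y_n)\to D(Y_m)$. Our purpose is to give a short proof of their main
theorem \cite[Theorem 4.2]{CK}, with the same kernels and the same gradings.

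\begin{Specialthm}[Theorem \ref{th:main}]
Up to isomorphism, the kernel of $\Psi(T)$ depends only on the isotopy class
of $T$.
\end{Specialthm}

Here is the idea. Let $G$ and $F$ be the cap and cup kernels. Up to shift there
are two crossing kernels $A$ and $B$, and $B$ is an extension of $GF\{1\}$ by
the identity. So for any kernel $K$, the convolution $BK$ is an extension of
$GFK\{1\}$ by $K$. By adjunction, such extensions are classified by $\End(FK)$.
When this space is $\C$ there is only one non-split extension, and we can
recognize $BK$ without computing it (Lemma \ref{th:key}). Each relation comes
from a choice of $K$:
\begin{center}
\begin{tabular}{lll}
move & $K$ & $B_iK$ \\ \hline
Reidemeister (II) & $A_i$ & the identity \\
pitchfork & $G_{i\pm1}$ & $A_{i\pm1}G_i\{1\}$ \\
exchange of heights ($j\ge i+2$) & $G_j$ or $B_j$ & $KB_i$ \\
Reidemeister (III) & $B_{i+1}B_i$ & $KB_{i+1}$
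\end{tabular}
\end{center}
Reidemeister (I) then takes one line. The proof is complete at the end of
section \ref{se:invariance}. Besides the Reidemeister theorem, it uses only base
change, the projection formula, and the right adjoint of pushforward from a
divisor.

In section \ref{se:Kh} we also reprove \cite[Theorem 8.2]{CK}.

\begin{Specialthm}[Theorem \ref{th:Kh}]
For a link $K$, the cohomology $\Halg(K)$ of $\Psi(K)(\C)$ is related to
Khovanov homology by $\Halg^{i,j}(K)\cong\HKh^{i+j,j}(K)$.
\end{Specialthm}

\subsection{Relation to earlier work}
The proof of invariance in \cite{CK} identifies $B$ with a spherical twist and
inverts it by a generalization of Horja's criterion \cite{Ho}. It needs the
derived dual of the singular correspondence defining $A$, and the circle kernel
$FG$ together with its adjunction maps. The pitchfork and height moves are
checked by computing convolutions with that correspondence. None of these steps
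occurs in our proof, which computes just one convolution with a crossing (Lemma
\ref{th:curl}).

The closest later work is that of Anno \cite{A} and Anno--Nandakumar \cite{AN},
who deduce the tangle relations from properties of caps and cups. They take as
input that the caps are spherical, and rely on the theory of spherical twists
(see \cite{AL}). Another approach \cite{C} applies to all $\mathfrak{sl}_m$, but
goes through categorical Lie algebra actions and Rickard complexes. Qiu--Takeda
\cite{QT} give a direct account of the crossingless relations and of the two
triangles (\ref{eq:triangles}), and use iterated cones and tilting bundles for
computations.

Several of our ingredients are borrowed. Section \ref{se:geometry}, Lemma
\ref{th:flat}, the adjunction and the triangles (\ref{eq:triangles}) are in
\cite{CK}. We prove them again, and our proof of Lemma \ref{th:flat} is close to
the one in \cite{QT}. Deriving the braid relation by conjugating one twist into
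another is the method of Seidel--Thomas \cite{ST} and Anno. Comparing cones by
means of a one dimensional Hom space is a familiar device; it appears in
\cite{CK} in the identification of $B$ with a twist and within the proof of
Horja's criterion. The splitting used in Lemma \ref{th:key} serves a similar
purpose in \cite{AL2}. Our contribution is the observation that this device,
applied to $BK$ for varying $K$, gives all the relations, including
invertibility.

The comparison with Khovanov homology in \cite{CK} uses invariance under the 31
movie moves and generators for the loop braid group. That of Mackaay--Webster
\cite{MW} uses categorical skew Howe duality. We instead determine the saddle
maps by their linearity over a ring of operators, much as in \cite{OS}. The
operators are obstruction classes. This use of obstruction classes is taken from
\cite[section 2.3]{CK2}, and the deformations are those of \cite{C,CK4}.

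\section{Geometric background}\label{se:geometry}

\subsection{The varieties}
Let $H$ be the vector space with basis $e_k,f_k$ ($k\ge1$), and let $z$ be the
operator which lowers indices by one and kills $e_1,f_1$. Put $L_0=0$ and
$$Y_n:=\{L_1\subset\dots\subset L_n\subset H:\ \dim L_k=k,\
zL_k\subset L_{k-1}\}.$$
Then $Y_{n+1}=\mathbb{P}(z^{-1}L_n/L_n)$ is a $\p$ bundle over $Y_n$. We write
$\E_k$ for the line bundle $L_k/L_{k-1}$; on a product, a prime refers to the
second factor. An element $t\in\C^\times$ scales $e_k$ and $f_k$ by $t^{-2k}$,
and $\{m\}$ denotes the twist by the character $t^{-m}$. Thus
$\ker z=\C^2\{2\}$, and $z:L_k\to L_{k-1}\{2\}$ is equivariant.

For $1\le i<n$, let $s:\E_{i+1}\to\E_i\{2\}$ be the map induced by $z$. It is
the restriction to the tautological line of the surjection
$z^{-1}L_i/L_i\to\E_i\{2\}$. Its zero scheme
$$X_n^i=\{L_{i+1}=z^{-1}L_{i-1}\}\overset{\iota}{\hookrightarrow}Y_n$$
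is therefore the preimage of a section of $Y_{i+1}\to Y_i$. So $X_n^i$ is a
smooth connected divisor, and
\begin{equation}\label{eq:OX}
\O(X_n^i)\cong\E_{i+1}^\vee\otimes\E_i\{2\}.
\end{equation}
The map
$$p_i:X_n^i\to Y_{n-2},\qquad
L_\cdot\mapsto(L_1,\dots,L_{i-1},zL_{i+2},\dots,zL_n)$$
is the bundle of lines in $z^{-1}L_{i-1}/L_{i-1}$, with tautological subbundle
$\E_i$ and quotient $\E_{i+1}$. On $X_n^i$ we have
\begin{equation}\label{eq:pull}
p_i^*\E_k\cong
\begin{cases}\E_k& k<i,\\ \E_{k+2}\{-2\}& k\ge i,\end{cases}
\qquad\quad \E_i\otimes\E_{i+1}\cong\O\{2i+2\}.
\end{equation}
For the last isomorphism, take determinants in
$0\to\ker z\to L_{i+1}\to L_{i-1}\{2\}\to0$.

\subsection{The crossing correspondence}\label{se:Z}
Consider the variety
$$Z_n^i:=\{(L_\cdot,L'_\cdot)\in Y_n\times Y_n:\ L_k=L'_k\text{ for }k\ne i\}.$$
We view it inside the $\p$ bundle $P=\mathbb{P}(L_{i+1}/L_{i-1})$ over the first
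factor, which parametrizes all choices of $L'_i$. On $P$, the natural map
$d:\E'_i\to\E_{i+1}$ cuts out the diagonal $\Delta$, and $s$ cuts out
$V:=X_n^i\times_{Y_{n-2}}X_n^i$. The condition $zL'_i\subset L_{i-1}$ reads
$sd=0$, and where it holds we also have $zL_{i+1}\subset L'_i$. Hence $Z=Z_n^i$
is the reduced divisor $\Delta+V$ in the smooth variety $P$. This gives exact
sequences
\begin{equation}\label{eq:ses}
\begin{gathered}
0\to\O_V\otimes\E_{i+1}^\vee\otimes\E'_i\xrightarrow{\ d\ }\O_Z
\to\O_\Delta\to0,\\
0\to\O_\Delta\otimes\E_{i+1}\otimes\E_i^\vee\{-2\}\xrightarrow{\ s\ }\O_Z
\to\O_V\to0.
\end{gathered}
\end{equation}

\section{Kernels from tangles}

\subsection{Conventions}
All functors are derived. A kernel $K\in D(Y_m\times Y_n)$ has a Fourier--Mukai
transform $\Phi_K:D(Y_m)\to D(Y_n)$. We write convolution as juxtaposition, so
that $\Phi_{K'K}\cong\Phi_{K'}\circ\Phi_K$, and we put $\one=\O_\Delta$.
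Exchanging the two factors gives the \textbf{transpose} $K^t$, and
$(K'K)^t\cong K^tK'^t$. We call $K$ \textbf{simple} if $\End(K)=\C$. For
example, a line bundle on a connected reduced closed subvariety is simple.

Suppose that two kernels are line bundles on correspondences $W$ and $W'$ which
are Tor-independent over the middle variety $Y$. By base change, their
convolution is the pushforward from $W\times_YW'$ of the product of the two line
bundles. We use this when one of the maps to $Y$ is flat, and when the two maps
are inclusions of distinct irreducible divisors.

\subsection{The functor $\Psi(T)$}
We omit $n$ from the notation for kernels. The cap creating the strands $i,i+1$
and the cup joining them are assigned
\begin{align*}
G_i&:=\O_{X_n^i}\otimes\E'_i\{1-i\}\in D(Y_{n-2}\times Y_n),\\
F_i&:=\O_{X_n^i}\otimes\E_{i+1}^\vee\{i\}\in D(Y_n\times Y_{n-2}).
\end{align*}
The two unoriented crossings of these strands are assigned
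$$A_i:=\O_{Z_n^i},\qquad
B_i:=\O_{Z_n^i}\otimes\E_{i+1}^\vee\otimes\E'_i\{2\},$$
where $A_i$ goes with the crossing which is positive when both strands point
down. The kernels $\one,G_i,F_i,A_i,B_i$ are all simple.

The oriented crossings of types 1, 2, 3, 4 in \cite[section 4.2]{CK} have
kernels
$$A_i[1]\{-1\},\qquad B_i[-1]\{1\},\qquad A_i[-1]\{2\},\qquad B_i[1]\{-2\}.$$
The two strands point the same way in types 1 and 2, and the positive crossings
are types 1 and 4. Given a diagram $T$, let $\br{T}$ be the convolution of the
kernels $G_i,F_i,A_i,B_i$ read off from top to bottom. Then $\Psi(T)$ is by
definition the transform with kernel
\begin{equation}\label{eq:Psi}
\br{T}[n_+-n_-]\{2n_--n_+-b\},
\end{equation}
where $n_\pm$ count the positive and negative crossings and $b$ counts the
factors $B_i$.

\subsection{Properties of the kernels}
By (\ref{eq:pull}), and because
$\E_i\otimes\E_{i+1}\cong\det(L_{i+1}/L_{i-1})\cong\E'_i\otimes\E'_{i+1}$ on
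$Z_n^i$, we have
\begin{equation}\label{eq:transpose}
G_i^t\cong F_i\{3\},\qquad A_i^t\cong A_i,\qquad B_i^t\cong B_i.
\end{equation}
So every relation for caps has a counterpart for cups.

The right adjoint of $\iota_*$ is $\iota^*(\cdot)\otimes\O(X_n^i)[-1]$, also
after taking the product with $Y_m$. By (\ref{eq:OX}), the functor
$K\mapsto G_iK=\iota_*(p_i^*K\otimes\E_i)\{1-i\}$ on kernels therefore has right
adjoint
\begin{equation}\label{eq:adj}
K\mapsto R_iK,\qquad\text{where } R_i:=F_i[-1]\{1\}.
\end{equation}

Put $U_i:=G_iF_i$. Since $p_i$ is flat,
$U_i\cong\O_V\otimes\E_{i+1}^\vee\otimes\E'_i\{1\}$. So the sequences
(\ref{eq:ses}), the second tensored by $\E_{i+1}^\vee\otimes\E'_i\{2\}$, give
distinguished triangles
\begin{equation}\label{eq:triangles}
U_i\{-1\}\to A_i\to\one,\qquad\qquad \one\to B_i\to U_i\{1\}.
\end{equation}

The next two lemmas contain the remaining geometry.

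\begin{Lemma}\label{th:flat}
\begin{enumerate}
\item If $|i-j|=1$ then $F_iG_j\cong\one$.
\item If $j\ge i+2$ then
\begin{align*}
G_jG_i&\cong G_iG_{j-2},& F_jG_i&\cong G_iF_{j-2},\\
F_iF_j&\cong F_{j-2}F_i,& F_iG_j&\cong G_{j-2}F_i,
\end{align*}
and these kernels are simple.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Inside $X_n^i$, the divisor $X_n^{i+1}$ is given by $L_i=zL_{i+2}$. This is
a section of $p_i$, and $p_i=p_{i+1}$ on it. So $F_iG_{i+1}$ is the line bundle
$\E_{i+1}\{-i\}\otimes\E_{i+1}^\vee\{i\}=\O$ on the diagonal. Its transpose is
$F_{i+1}G_i$.

(2) Let $W=X_n^i\cap X_n^j$. The formula for $p_i$ shows that
$$W=p_i^{-1}(X_{n-2}^{j-2})=p_j^{-1}(X_{n-2}^i)
\ \xrightarrow[\ \sim\ ]{(p_i,p_j)}\ X_{n-2}^{j-2}\times_{Y_{n-4}}X_{n-2}^i.$$
Indeed, each of these schemes parametrizes a flag in $Y_{n-4}$ together with
independent choices of the lines $L_i/L_{i-1}$ and $L_j/L_{j-1}$. So the kernels
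in the first row are line bundles on $W$, embedded in $Y_{n-4}\times Y_n$ or in
$Y_{n-2}\times Y_{n-2}$. In particular they are simple. By (\ref{eq:pull}),
$$p_j^*\E_i\cong\E_i,\qquad p_i^*\E_{j-2}\{3-j\}\cong\E_j\{1-j\},\qquad
p_i^*\E_{j-1}^\vee\{j-2\}\cong\E_{j+1}^\vee\{j\}.$$
Thus both sides of the first relation are $\E_i\{1-i\}\otimes\E_j\{1-j\}$, and
both sides of the second are $\E_i\{1-i\}\otimes\E_{j+1}^\vee\{j\}$. The second
row follows by transposing.
\end{proof}

\begin{Lemma}\label{th:curl}
$A_iG_i\cong G_i[1]\{-2\}$ and $F_iA_i\cong F_i[1]\{-2\}$.
\end{Lemma}

\begin{proof}
To form $A_iG_i$, we restrict $\O_Z$ to $X_n^i\times Y_n$, tensor with
$\E_i\{1-i\}$ and push forward along $p_i\times\mathrm{id}$. The cohomology
sheaves of the restriction are the cokernel and kernel of $s:\O_Z(-V)\to\O_Z$.
As $Z$ has equation $sd=0$ in $P$, these are
$$\mathcal{H}^0=\O_V,\qquad
\mathcal{H}^{-1}=\O_V(-\Delta-V)=\O_V\otimes\E_i^\vee\otimes\E'_i\{-2\}.$$
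On $V$, the map $p_i\times\mathrm{id}$ is the $\p$ bundle $V\to X_n^i$ which
forgets $L_i$, and $\E_i$ has degree $-1$ on its fibres. So $\mathcal{H}^0$
contributes nothing, while $\mathcal{H}^{-1}$ contributes
$\O_{X_n^i}\otimes\E'_i[1]\{-1-i\}=G_i[1]\{-2\}$. The second relation is the
transpose of the first.
\end{proof}

\section{Invariance of $\Psi$}\label{se:invariance}

\subsection{Uniqueness of extensions}

\begin{Lemma}\label{th:key}
Let $K\to M\to U_iK\{1\}\to K[1]$ be a distinguished triangle of kernels. If
$F_iK$ and $M$ are simple, then $M\cong B_iK$.
\end{Lemma}

Note that nothing is assumed about the maps in the triangle.

\begin{proof}
We drop the index $i$. Since $U\{1\}=GR[1]$, the kernel $M$ is the cone of an
element of
$$\Hom(GRK,K)\cong\End(RK)=\C,$$
where we have used (\ref{eq:adj}). This element is non-zero, for otherwise $M$
would be the direct sum of the non-zero objects $K$ and $GRK[1]$. Hence $M$ is
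isomorphic to the cone of \emph{every} non-zero map $GRK\to K$.

Applied to the second triangle in (\ref{eq:triangles}), this shows that $B$ is
the cone of the counit $\beta:GR\to\one$. So $BK\cong\Cone(\beta K)$, and it
remains to see that $\beta K\ne0$. As for any adjunction, $R\beta:RGR\to R$ has
a right inverse. Hence so does $R\beta K:RGRK\to RK$, and $RK\neq0$.
\end{proof}

\subsection{Reidemeister move (II)}

\begin{Proposition}\label{th:R2}
$B_iA_i\cong\one\cong A_iB_i$.
\end{Proposition}

\begin{proof}
By Lemma \ref{th:curl}, $F_iA_i$ is simple and
$U_iA_i\{1\}\cong U_i[1]\{-1\}$. So the first triangle in (\ref{eq:triangles})
rotates to $A_i\to\one\to U_iA_i\{1\}$, and Lemma \ref{th:key} gives
$\one\cong B_iA_i$. Now transpose.
\end{proof}

In particular, convolution with $A_i$ or $B_i$ on either side preserves simple
kernels. We use this from now on without comment.

\subsection{The pitchfork move and Reidemeister move (I)}

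\begin{Proposition}\label{th:pitch}
If $|i-j|=1$ then $B_iG_j\cong A_jG_i\{1\}$ and $F_jB_i\cong F_iA_j\{1\}$.
\end{Proposition}

\begin{proof}
From (\ref{eq:triangles}) we get a triangle
$U_jG_i\to A_jG_i\{1\}\to G_i\{1\}$. By Lemma \ref{th:flat}(1), its outer terms
are $G_j$ and $U_iG_j\{1\}$, and $F_iG_j$ is simple. Lemma \ref{th:key} with
$K=G_j$ gives the first relation. The second is its transpose.
\end{proof}

\begin{Corollary}\label{th:R1}
If $|i-j|=1$ then $F_iB_jG_i\cong\one[1]\{-1\}$ and
$F_iA_jG_i\cong\one[-1]\{1\}$.
\end{Corollary}

\begin{proof}
By Proposition \ref{th:pitch}, the two kernels are $F_iA_iG_j\{1\}$ and
$F_iB_iG_j\{-1\}$. Now use $F_iA_i\cong F_i[1]\{-2\}$, its consequence
$F_iB_i\cong F_i[-1]\{2\}$, and $F_iG_j\cong\one$.
\end{proof}

\subsection{Exchange of heights and Reidemeister move (III)}

\begin{Lemma}\label{th:slide}
If $K$ and $F_iK$ are simple and $U_iK\cong KU_j$, then $B_iK\cong KB_j$ and
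$A_iK\cong KA_j$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{th:key} to the triangle $K\to KB_j\to KU_j\{1\}$. The second
relation follows from the first by Proposition \ref{th:R2}.
\end{proof}

\begin{Proposition}\label{th:far}
Let $j\ge i+2$, and let each of $C,C'$ stand for $A$ or $B$. Then
\begin{gather*}
C_jG_i\cong G_iC_{j-2},\qquad C_iG_j\cong G_jC_i,\\
F_iC_j\cong C_{j-2}F_i,\qquad F_jC_i\cong C_iF_j,\\
C_iC'_j\cong C'_jC_i.
\end{gather*}
\end{Proposition}

\begin{proof}
By Lemma \ref{th:flat}(2), the kernels $F_jG_i$ and $F_iG_j$ are simple, and
$$U_jG_i\cong G_jG_iF_{j-2}\cong G_iU_{j-2},\qquad
U_iG_j\cong G_iG_{j-2}F_i\cong G_jU_i.$$
So Lemma \ref{th:slide} gives the first row, and the second row is its
transpose. Together they show that $U_iC'_j\cong C'_jU_i$, and Lemma
\ref{th:slide} with $K=C'_j$ gives the last relation.
\end{proof}

\begin{Proposition}\label{th:R3}
$B_iB_{i+1}B_i\cong B_{i+1}B_iB_{i+1}$.
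\end{Proposition}

\begin{proof}
Let $K=B_{i+1}B_i$. Propositions \ref{th:R2} and \ref{th:pitch} give
$KG_{i+1}\cong G_i\{1\}$ and $F_iK\cong F_{i+1}\{1\}$. Hence
$U_iK\cong G_iF_{i+1}\{1\}\cong KU_{i+1}$, and Lemma \ref{th:slide} gives
$B_iK\cong KB_{i+1}$.
\end{proof}

\subsection{Proof of invariance}

\begin{Theorem}\label{th:main}
Diagrams of isotopic oriented tangles have isomorphic kernels (\ref{eq:Psi}).
In particular, the isomorphism class of $\Psi(T)$ is a tangle invariant.
\end{Theorem}

\begin{proof}
By the Reidemeister theorem for tangles (\cite{T}, \cite[chapters X and
XII]{K}), two such diagrams are related by a sequence of the following moves,
taken with arbitrary orientations:
\begin{enumerate}
\item cancelling a cap against an adjacent cup;
\item exchanging the heights of two distant caps, cups or crossings;
\item the Reidemeister moves (II) and (III) between braid diagrams;
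\item the pitchfork move, which slides a strand past a cap or cup;
\item Reidemeister move (I), which removes a curl as in Corollary \ref{th:R1}.
\end{enumerate}
Moves (1) and (2) preserve $\br{T}$ by Lemma \ref{th:flat} and Proposition
\ref{th:far}. So do the moves (3), since by Propositions \ref{th:R2},
\ref{th:far} and \ref{th:R3} the $B_i$ satisfy the relations of the braid group
and have inverses $A_i$. These moves also preserve the shift in (\ref{eq:Psi}):
move (II) changes $n_+$, $n_-$ and $b$ by the same amount, and the others do not
change them.

Move (4) preserves $n_\pm$ and trades a factor $B$ for a factor $A$. By
Proposition \ref{th:pitch} it preserves $\br{T}\{-b\}$. In move (5) the two
strands of the crossing point the same way, so its kernel is $A_j[1]\{-1\}$ or
$B_j[-1]\{1\}$. These shifts cancel those in Corollary \ref{th:R1}.
\end{proof}

\begin{Remark}
For completeness we recall the action on Grothendieck groups
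\cite[section 6]{CK}. Let $q$ act by $\{-1\}$. By the projective bundle theorem,
the classes $v_{\delta_1}\otimes\dots\otimes v_{\delta_n}
:=\prod_k[\E_k\{-k\}]^{\delta_k}$, with $\delta_k\in\{0,1\}$, form a basis over
Laurent polynomials in $q$. By (\ref{eq:OX}), (\ref{eq:pull}) and the cohomology
of $\p$, the map $[G_i]$ inserts $q^{-1}v_1\otimes v_0-v_0\otimes v_1$ in
positions $i,i+1$, and $[F_i]$ contracts these positions by
$v_0\otimes v_1\mapsto q$, $v_1\otimes v_0\mapsto-1$, $v_k\otimes v_k\mapsto0$.
By (\ref{eq:triangles}), $[A_i]=1+q[U_i]$ and $[B_i]=1+q^{-1}[U_i]$. These are
the formulas for the Reshetikhin--Turaev invariant in its Kauffman bracket form.
\end{Remark}

\section{Relation to Khovanov homology}\label{se:Kh}

For a link diagram $D$, let $\HH(D)$ be the cohomology of $\br{D}\in D(Y_0)$. We
index bigradings so that $\HH^{i,j}(M[a]\{c\})=\HH^{i+a,j+c}(M)$. We first make
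$\HH(D)$ into a module, with one operator for each component of $D$. While
constructing these operators we forget the $\C^\times$ action.

\subsection{Obstruction classes}
Let $Y$ be smooth and projective, and let $\kappa\in H^1(Y,T_Y)$ be the class of
a deformation over $\C[\epsilon]$, where $\epsilon^2=0$. Contracting the Atiyah
class $M\to M\otimes\Omega_Y[1]$ with $\kappa$ gives a map
$x_\kappa(M):M\to M[2]$, linear in $\kappa$. We use three standard facts
(\cite[chapter IV]{I}, \cite{HT}).
\begin{enumerate}
\item[(a)] $x_\kappa$ is a natural transformation, induced by a map
$\O_\Delta\to\O_\Delta[2]$.
\item[(b)] Atiyah classes are compatible with pullback and satisfy the Leibniz
rule for tensor products.
\item[(c)] A coherent sheaf $M$ extends to a $\C[\epsilon]$-flat sheaf on the
deformation if and only if $x_\kappa(M)=0$.
\end{enumerate}

\begin{Lemma}\label{th:intertwine}
If a sheaf $K$ on $Y\times Y'$ extends flatly to the deformation
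$(\kappa,\kappa')$, then $x_{\kappa'}(\Phi_KM)=\Phi_K(x_\kappa(M))$ for all $M$.
\end{Lemma}

\begin{proof}
Write $x=x_{(\kappa,\kappa')}$ and $N=\pi_1^*M\otimes K$. By (b) and (c),
$x(N)=\pi_1^*x_\kappa(M)\otimes\mathrm{id}_K$. It remains to see that
$\pi_{2*}x(N)=x_{\kappa'}(\pi_{2*}N)$. Let $\gamma:\pi_2^*\pi_{2*}N\to N$ be the
counit. By (b), the two maps are adjoint to $x(N)\circ\gamma$ and
$\gamma[2]\circ x(\pi_2^*\pi_{2*}N)$, and these agree by (a).
\end{proof}

\subsection{Dots on diagrams}
For $a\in\C^n$, let $Y_n(a)$ be the scheme of flags over $\C[\epsilon]$ with
$(z-\epsilon a_k)L_k\subset L_{k-1}$. It is a tower of $\p$ bundles deforming
$Y_n$, and the $\E_k$ extend to it. Its class $\kappa(a)$ is linear in $a$,
because all the $Y_n(a)$ are pulled back from one family over
$\C[t_1,\dots,t_n]/(t_1,\dots,t_n)^2$. The correspondences, and hence the
kernels, extend flatly as follows.
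\begin{itemize}
\item If $a_i=a_{i+1}$, then $\{L_{i+1}=(z-\epsilon a_i)^{-1}L_{i-1}\}$ extends
$X_n^i$. Replacing $z$ by $z-\epsilon a_i$ in $p_i$ makes it a $\p$ bundle over
$Y_{n-2}(a')$, where $a'$ is $a$ with $a_i,a_{i+1}$ deleted.
\item For any $a$, consider the zero scheme of
$z-\epsilon a_{i+1}:\E'_i\to\E_i$ in $\mathbb{P}(L_{i+1}/L_{i-1})$. It is a flat
extension of $Z_n^i$, since its equation reduces to the non-zero-divisor $sd$.
On it, $z$ acts on $L_{i+1}/L'_i$ by $\epsilon a_i$, as one sees from the trace
of $z$ on $L_{i+1}/L_{i-1}$. So $L'_\cdot$ lies in $Y_n(a')$, where now $a'$ is
$a$ with $a_i,a_{i+1}$ exchanged.
\end{itemize}
Let $x_k=(-1)^kx_{\kappa(a)}$, with $a$ the $k$th standard basis vector.

Cut a link diagram $D$ by horizontal lines into strips, each containing one cap,
cup or crossing. If $y$ is the $k$th point of $D$ on one of the lines, then
inserting $x_k$ at that line gives an operator $x_y$ on $\HH(D)$ of
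cohomological degree $2$. We call it the \textbf{dot} at $y$. By naturality the
dots commute with one another. For the same reason, a map induced by a morphism
of kernels in some band of strips commutes with all dots outside the interior of
that band.

Now apply Lemma \ref{th:intertwine}, taking for $a$ a basis vector or, at the
turning point of a cap or cup, the sum of the $i$th and $(i+1)$st basis vectors.
We find that the dots at the two ends of an arc in a strip are equal, except
that they differ by a sign if the arc passes through a crossing. So each
component has a dot which is well defined up to sign, and each circle $c$ of a
crossingless diagram has a well defined dot $x_c$.

\begin{Proposition}\label{th:free}
Let $D$ be a crossingless diagram with $m$ circles. Then $\HH(D)$ is a free
module over $\C[x_c]/(x_c^2)$, where $c$ runs over the circles, on one generator
$v_D$ of bidegree $(-m,m)$. Each $x_c$ has bidegree $(2,-2)$.
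\end{Proposition}

\begin{proof}
Each move in Theorem \ref{th:main} takes place in a band containing no closed
component, so its isomorphism respects the dots up to sign. We may therefore
assume that $D$ is a vertical column of circles. Then $\HH(D)$ is a tensor
product with each dot acting on its own factor, so we may assume that $m=1$.

Let $X=X_2^1=\mathbb{P}(\ker z)$ and $M=G_1=\O_X\otimes\E_1\in D(Y_2)$. By
(\ref{eq:OX}), $\iota^*M$ has cohomology sheaves $\E_1$ in degree $0$ and
$\E_2\{-2\}$ in degree $-1$. Hence $F_1G_1\cong\C[-1]\{1\}\oplus\C[1]\{-1\}$. By
(\ref{eq:adj}) this is a shift of $\mathrm{RHom}(M,M)$, and the dot sends
$\mathrm{id}_M$ to $x_2(M)$. So by (c) it suffices to show that $M$ has no flat
extension $M'$ to $Y_2(0,1)$.

On $Y_2(0,1)$ we have $zL_1=0$, so $z$ defines a map $\E_2\to L_2$. Let $I$ be
the image of the corresponding map $\E_2\otimes L_2^\vee\to\O$. The composition
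$\E_2\to L_2\to\E_2$ is $\epsilon$, so $\epsilon\in I$. Modulo $\epsilon$, the
ideal $I$ is that of $X$. Thus $IM'=\epsilon M'\cong M$, and we obtain a
surjection $\E_2\otimes L_2^\vee\otimes M\to M$. On $X\cong\p$ this is a
surjection $\O^2\to\O(-1)$, which is impossible.
\end{proof}

\subsection{The cube of smoothings}
Let $K$ be a link diagram. For a set $\delta$ of crossings, let $K_\delta$ be
the diagram with the 1-smoothing at the crossings in $\delta$ and the
0-smoothing at the others. Khovanov's complex $[[K]]$ over $\C$ \cite{Kh,BN} can
be described as follows. The vertex $\delta$ of the cube carries the ring
$\C[x_c]/(x_c^2)$ on the circles of $K_\delta$, in homological degree
$|\delta|$. If there are $m$ circles, then $1$ has $j$-degree $m+|\delta|$, and
each $x_c$ lowers $j$ by $2$. Along an edge which merges two circles, the map
identifies their variables. Along an edge which splits $c$ into $c'$ and $c''$,
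it substitutes $x_{c'}$ for $x_c$ and multiplies by $x_{c'}+x_{c''}$. Signs are
inserted so that the faces anticommute. Finally
$$\HKh^{i,j}(K)=\HH^{i+n_-,\,j+2n_--n_+}[[K]].$$

\begin{Theorem}\label{th:Kh}
$\Halg^{i,j}(K)\cong\HKh^{i+j,j}(K)$.
\end{Theorem}

\begin{proof}
By (\ref{eq:Psi}), we must show that
$\HH^{i,j}(\br{K}\{-b\})\cong\HH^{i+j,j}[[K]]$.

By (\ref{eq:triangles}), each of $A_i$ and $B_i\{-1\}$ is the cone of a map
$C_0[-1]\to C_1\{-1\}$, where $C_0$ and $C_1$ are the kernels of its two
smoothings. Represent these maps by maps of bounded complexes of equivariant
vector bundles, and represent the caps and cups by such complexes too. On the
product of all the $Y_n$ occurring in $K$, the tensor product of the cones, caps
and cups is the total complex of a cube. Its hypercohomology is the cohomology
of $\br{K}\{-b\}$. Filtering by $|\delta|$ gives a spectral sequence with
$$E_1=\bigoplus_\delta\HH(K_\delta)\{-|\delta|\}.$$
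By Proposition \ref{th:free}, the summand $\delta$ lies on the line
$i+j=|\delta|$. The differential $d_r$ has bidegree $(1,0)$ and raises
$|\delta|$ by $r$, so it vanishes for $r\ge2$. The generators
$v_\delta:=v_{K_\delta}$ identify $E_1$ with $[[K]]$ as a vector space, with the
required gradings. It remains to compare the differentials.

Let $\sigma:\HH(K_\delta)\to\HH(K_{\delta'})$ be the component of $d_1$ along an
edge. It has cohomological degree $1$ and commutes with the dots on the lines
cutting $K$, and these lines meet every circle. So $\sigma$ is determined by
$\sigma(v_\delta)$. For a merge, $\sigma(v_\delta)$ is a multiple of
$v_{\delta'}$ for degree reasons. For a split, it is $\ell\,v_{\delta'}$ for a
linear form $\ell$ in the dots. Since $x_{c'}$ and $x_{c''}$ both come from
$x_c$, we have $(x_{c'}-x_{c''})\ell=0$, and so $\ell$ is a multiple of
$x_{c'}+x_{c''}$. In both cases $\sigma$ is $\lambda$ times Khovanov's signed
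edge map, for some $\lambda\in\C$.

We claim that $\lambda\ne0$. Let $K_\delta$ and $K_{\delta'}$ have $m$ and $m'$
circles. Up to shift, the cone of $\sigma$ computes $\HH$ of the diagram in
which only the crossing of this edge is left unsmoothed. That diagram is an
unlink with $\min(m,m')$ components, so by Theorem \ref{th:main} its cohomology
has dimension $2^{\min(m,m')}$. If $\sigma$ were zero, the dimension would be
$2^m+2^{m'}$.

The faces of both cubes anticommute. Moreover, a composition of two of
Khovanov's edge maps never kills $1$: splits are injective, and a merge kills
neither $1$ nor $x_{c'}+x_{c''}$. Hence the scalars $\lambda$ have the same
product along the two paths around each face. Their product $\mu_\delta$ along
an increasing path from $\emptyset$ to $\delta$ thus depends only on $\delta$.
Replacing $v_\delta$ by $\mu_\delta v_\delta$ makes every $\lambda$ equal to
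$1$, so $(E_1,d_1)\cong[[K]]$.
\end{proof}

\end{document}
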